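\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vth}{\boldsymbol\theta}
\newcommand{\Bt}{\tilde{\mathbf B}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title{Optimal Online Sampling for the Flow Size Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flow sampling (FS) is the usual benchmark for estimating the flow size distribution from sampled packets. Tune and Veitch showed that, at a fixed effective sampling rate $p$, it is essentially the best member of their two-parameter Dual Sampling family, and they left the search for an optimal method open. We optimize over all online samplers, that is, all randomized rules that decide on a packet without knowing how many will follow. For every distribution and every rate we find the exact least packet budget with which such a sampler can match the Fisher information matrix of FS. It follows that FS cannot be improved in the positive semidefinite order if and only if $(1-p)(1-\theta_1)(2-\theta_1)\ge1$, where $\theta_1$ is the fraction of one-packet flows. Otherwise a method that never samples a SYN packet lowers every Cram\'er-Rao bound by the largest possible common factor. This factor is at most $D/(D-1)$, where $D$ is the mean flow size, and that constant is sharp. Every SYN-based online sampler other than FS is strictly worse than FS at some flow size. We also extend the Dual Sampling theorem to all linear functionals, and its comparison with FS to dependent packet selection.
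\end{abstract}

\section{Introduction}

A router that samples packets sees only fragments of most flows, and the distribution $\vth$ of flow sizes must be inferred from them. How well this can be done depends on which packets the router chooses to spend its budget on.

Duffield et al.~\cite{DLT} studied the inversion of independent packet sampling and the use of SYN packets to assist it. Hohn and Veitch~\cite{HV} showed the advantage of \emph{flow sampling} (FS), which keeps or drops whole flows. Ribeiro et al.~\cite{RTYB} brought Fisher information to the problem and used it to measure the value of TCP sequence numbers. Murai et al.~\cite{Murai} later found a threshold rate below which the Cram\'er-Rao lower bound (CRLB) of independent packet sampling diverges with the maximum flow size.

The closest work to ours is that of Tune and Veitch~\cite{TV}, whose framework we adopt. They compared methods at equal \emph{effective sampling rate} (ESR), the fraction of packets that reach the flow table. Their Dual Sampling (DS) keeps a SYN packet with probability $p_f$ and, if it does, keeps each later packet of that flow with probability $p_p$. Their main theorem \cite[Thm.~19]{TV} says that at fixed ESR the CRLB of $\theta_j$ improves monotonically as DS approaches FS, for every $j\ge2$, and for $j=1$ exactly when
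\begin{equation}\label{eq:TV}
\theta_2\ge\frac{D-1}{D}\,\theta_1(1-\theta_1),
\end{equation}
where $D$ is the mean flow size. They compared FS with Sample and Hold~\cite{EV} in the same way, and proposed the search for an optimal method as future work. Subsequent papers on sketching \cite{TV2,VT} take FS as the benchmark. As far as we know, however, its optimality has only been established against particular families of competitors.

In this paper we compare FS with \emph{every} online sampler. Our first contribution is a conservation law: a weighted trace of the Fisher information is at most the expected number of non-SYN packets sampled. It implies that FS is the unique SYN-based sampler with the best worst-case efficiency over flow sizes, with no condition on $\vth$.

Our main contribution, Theorem~\ref{thm:main}, allows all online samplers and compares entire information matrices. The least number of packets per flow needed to match FS with rate $b$ is exactly
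\[
b\left(D-1+\min\left\{1,\ \frac{(1-b)(1-\theta_1)^2}{\theta_1+b(1-\theta_1)}\right\}\right).
\]
The optimum is attained either by FS or by a method that we call FS$-$SYN. In particular FS is \emph{not} always optimal. It is strictly dominated at every rate $p<1$ once $\theta_1>(3-\sqrt5)/2\approx0.382$.

Finally, we return to the estimation of one quantity at a time. We determine the linear functionals of $\vth$ for which DS is monotone, a result that contains \cite[Thm.~19]{TV}, and those for which FS is optimal among all SYN-based samplers.

Our approach draws on two established ideas. One is to certify a design by a linear functional of its information matrix, as in the equivalence theory of Kiefer and Wolfowitz~\cite{KW}. The other is to bound the trace of the Fisher information under a resource constraint, as in \cite{BHO}. Optimal design has been applied to the placement of network monitors~\cite{SGB} and to the choice of monitoring mechanism for binary response data~\cite{JLS}, a problem related to ours because online sampling is a form of interval censoring.

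Section~\ref{sec:frame} defines online sampling and proves the conservation law. Section~\ref{sec:methods} computes the information of the methods we need, and Section~\ref{sec:comp} gives the optimality results. Section~\ref{sec:conc} states what remains open. The longer proofs are in the appendices.

\section{The Sampling Framework}\label{sec:frame}

\subsection{The Flow Model}

A flow has size $K\in\{1,\dots,W\}$, where $2\le W<\infty$, with $\Pr(K=k)=\theta_k>0$. We put
\[
T_i=\Pr(K\ge i),\qquad D=\E K=\sum_{i=1}^W T_i ,
\]
so $T_1=1$, $T_2=1-\theta_1$, and $T_i=0$ for $i>W$. As in \cite{TV}, flows are independent and are sampled independently, the first packet of a flow is its only SYN, and sequence numbers count packets. The number of flows is known. A flow from which nothing is sampled is therefore observed, as a \emph{blank}.

\subsection{General Online Sampling}

Let $\xi$ be a random seed independent of $K$. It stands for the flow key and its hash values, the initial sequence number, and any coin tosses.

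\begin{defn}
An \emph{online sampler} decides whether to sample packet $i$ as a function of $\xi$ and $i$. Its \emph{pattern} $S=S(\xi)\subseteq\{1,\dots,W\}$ is the set of positions it would sample in a flow of size $W$. Its \emph{record} $R$ is blank if $S\cap[1,K]$ is empty, and is otherwise any non-blank function of $\xi$ and $S\cap[1,K]$. It is \emph{SYN-based} if $S$ is empty whenever $1\notin S$.
\end{defn}

Rules that depend on earlier decisions within the flow are included, since those decisions are functions of $\xi$ too. The law of $S$ is arbitrary and may be tuned to $\vth$. Every method in \cite{TV} is online except the one that reads the FIN flag. For methods that discard flows lacking a SYN, $S$ consists of the packets retained.

The expected numbers of SYN and non-SYN packets sampled per flow are
\[
a=\Pr(1\in S),\qquad C=\E\,c(S),\quad\text{where } c(S)=\sum_{i\in S,\ i\ge2}T_i .
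\]
We call $a+C$ the \emph{cost} of the sampler.

A pattern $\{s_1<\dots<s_n\}$ has \emph{blocks} $[s_1,s_2),\dots,[s_n,W+1)$. The \emph{full record} $Y$ is blank if nothing is sampled, and otherwise consists of $S$ and the block containing $K$. A non-blank $Y$ determines $S\cap[1,K]$, and given $Y$ the seed is independent of $K$. Hence $K\to Y\to R$ is a Markov chain for any record $R$.

\subsection{The Fisher Information of a Sampled Flow}

For $h\in\mathbb R^W$ write $\E h$ and $\Var h$ for the mean and variance of $h_K$. The perturbations of $\vth$ that preserve its sum have the form $\theta_k(1+\epsilon h_k)$ with $\E h=0$. The score of $R$ in this direction is $\E[h_K\mid R]$. The Fisher information is thus the quadratic form
\[
Q(h)=\Var\big(\E[h_K\mid R]\big),
\]
and the constrained CRLB, per flow, for the functional $\sum_kf_k\theta_k$ is
\[
V(f)=\sup_h\frac{\Cov(f_K,h_K)^2}{Q(h)}\qquad(0/0=0).
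\]
This is the usual variational form of the bound (see \cite{Tune12}). It equals $f^{\mathrm T}\boldsymbol{\mathcal I}^+f$ in the notation of \cite{TV} when the information matrix is invertible, and may be infinite otherwise. Let $\chi_j$ be the indicator of size $j$, so that $V_j=V(\chi_j)$ is the CRLB of $\theta_j$.

We use four elementary facts. First, by conditional Jensen, $Q$ is largest for the full record. Second, taking $h=f$ gives
\begin{equation}\label{eq:VQ}
V(f)\ge(\Var f)^2/Q(f).
\end{equation}
Third, by \eqref{eq:VQ} and Cauchy-Schwarz, for $b>0$,
\begin{equation}\label{eq:equiv}
V(f)\le\frac{\Var f}{b}\ \text{ for all }f\quad\Longleftrightarrow\quad Q(h)\ge b\Var h\ \text{ for all }h.
\end{equation}
Fourth, if the blank has probability $1-a$ whatever the value of $K$, as it does for a SYN-based sampler, then
\begin{equation}\label{eq:unb}
Q(h)=a\Var h-\E\big[\Var(h_K\mid R);\,R\text{ not blank}\big]\le a\Var h .
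\end{equation}

Some records are integers $j\le K$, with $j=0$ the blank. They are described by a \emph{sampling matrix} $b_{jk}=\Pr(R=j\mid K=k)$. Let $\Bt=(b_{jk})_{j,k\ge1}$, which is upper triangular, and $d_j=\sum_kb_{jk}\theta_k$. If $b_{0k}=1-a$ for all $k$ and $\Bt$ is invertible, then \cite[Cor.~3 and Sec.~II-G]{TV} gives
\begin{equation}\label{eq:matrix}
V(f)=\sum_{j=1}^Wd_j\big((\Bt^{-1})^{\mathrm T}f\big)_j^2-\frac{(\E f)^2}{a},
\qquad\text{and so}\qquad V_j\ge\frac{d_j}{b_{jj}^2}-\frac{\theta_j^2}{a}.
\end{equation}

\subsection{A Conservation Law}

Define $\mu_j=(T_j+T_{j+1})/(2\theta_j)$. Since $\mu_j\theta_j^2=(T_j^2-T_{j+1}^2)/2$,
\begin{equation}\label{eq:sums}
\sum_j\mu_j\theta_j^2=\frac12,\qquad \sum_j\mu_j\theta_j(1-\theta_j)=D-1 .
\end{equation}

\begin{thm}\label{thm:cons}
Every online sampler satisfies
\[
\sum_{j=1}^W\mu_jQ(\chi_j)\le C .
\]
Equality holds for every SYN-based sampler that keeps its full record.
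\end{thm}

\begin{IEEEproof}
Let $Y^+$ consist of $S$ and the block of $S\cup\{1\}$ containing $K$. Then $Y$ is a function of $Y^+$, and for a SYN-based sampler each determines the other. It suffices to prove equality for $Y^+$.

Fix $S$. If $j$ lies in the block $[m,n)$ of $S\cup\{1\}$, the second moment of $\Pr(K=j\mid Y^+)$ given $S$ is $\theta_j^2/(T_m-T_n)$. The weighted sum over that block is
\[
\sum_{j=m}^{n-1}\frac{\mu_j\theta_j^2}{T_m-T_n}=\frac{T_m^2-T_n^2}{2(T_m-T_n)}=\frac{T_m+T_n}{2}.
\]
Summing over blocks gives $\frac12+c(S)$. Now average over $S$ and subtract the weighted squared means, which total $\frac12$ by \eqref{eq:sums}.
\end{IEEEproof}

Rearranging a fixed budget of non-SYN packets can thus move information between flow sizes, but it cannot raise the weighted total above $C$.

\section{The Sampling Methods}\label{sec:methods}

\subsection{Flow Sampling (FS)}

In FS$(b)$ the pattern is $\{1,\dots,W\}$ with probability $b$ and is otherwise empty. The cost is $bD$, and $Q(h)=b\Var h$, so $V(f)=\Var f/b$.

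\subsection{Dual Sampling (DS)}

In DS the SYN is sampled with probability $p_f$. If it is, each later packet is sampled independently with probability $p_p=1-q>0$, and the record is the position $L$ of the last sampled packet. For $n\ge1$ put
\[
\mathcal E_n(f)=\sum_{i=2}^W(T_i-T_{i+n})(f_i-f_{i-1})^2 .
\]

\begin{prop}\label{prop:ds}
For DS, $\ V(f)=p_f^{-1}\big(\Var f+\sum_{n\ge1}q^n\mathcal E_n(f)\big)$.
\end{prop}

\begin{IEEEproof}
Condition on the SYN being sampled. Let $g_1=f_1$ and $g_k=f_{k-1}+(f_k-f_{k-1})/p_p$ for $k\ge2$. Given $K=k\ge2$, the record is $k$ with probability $p_p$, and otherwise has the law it has for $K=k-1$. By induction $\E[g_L\mid K=k]=f_k$, and $\sigma_k^2=\Var(g_L\mid K=k)$ satisfies
\[
\sigma_1^2=0,\qquad \sigma_k^2=q\sigma_{k-1}^2+\frac{q}{1-q}(f_k-f_{k-1})^2 .
\]
Thus $\Bt^{\mathrm T}g=p_ff$, and \eqref{eq:matrix} gives $p_fV(f)=\Var(g_L)=\Var f+\sum_k\theta_k\sigma_k^2$. In the last sum the coefficient of $(f_i-f_{i-1})^2$ is
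\[
\sum_{k\ge i}\theta_k\frac{q^{k-i+1}}{1-q}=\sum_{n\ge1}q^n(T_i-T_{i+n}),
\]
as required.
\end{IEEEproof}

\subsection{Flow Sampling without SYN (FS$-$SYN)}

FS spends one packet on each selected flow of size one. Since the number of flows is known, these flows can instead be counted by subtraction. The accuracy lost in doing so can be recovered by sampling the second packet of some additional flows. For $0<b\le1$ let
\begin{equation}\label{eq:kappa}
s=\frac{b}{\theta_1+bT_2},\qquad \kappa(b)=\frac{(1-b)T_2^2}{\theta_1+bT_2}.
\end{equation}
Then $b\le s\le1$, and
\begin{equation}\label{eq:ids}
(s-b)T_2=b\kappa(b),\qquad 1-sT_2=\frac{\theta_1}{\theta_1+bT_2}.
\end{equation}
The method FS$-$SYN$(b)$ keeps the full record of the pattern
\[
S=\begin{cases}\{2,\dots,W\}&\text{with probability }b,\\ \{2\}&\text{with probability }s-b,\\ \emptyset&\text{with probability }1-s.\end{cases}
\]
A hash of the flow key can select the case. Packet 2 is simply the first non-SYN packet, so no sequence numbers are needed.

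\begin{prop}\label{prop:skip}
FS$-$SYN$(b)$ has cost $b(D-1+\kappa(b))$ and the same Fisher information as FS$(b)$.
\end{prop}

\begin{IEEEproof}
The cost is $b(D-1)+(s-b)T_2$. Let $\E h=0$, so that $\E[h_K;K\ge2]=-\theta_1h_1$. The blank has probability $1-sT_2$, and $\E[h_K;\text{blank}]=s\theta_1h_1$. Summing over records,
\[
Q(h)=b\sum_{k\ge2}\theta_kh_k^2+(\theta_1h_1)^2\left[\frac{s-b}{T_2}+\frac{s^2}{1-sT_2}\right].
\]
The bracket equals $\big(s/(1-sT_2)-b\big)/T_2=(b/\theta_1-b)/T_2=b/\theta_1$. Hence $Q(h)=b\Var h$.
\end{IEEEproof}

The tuning depends on $\vth$ only through $\theta_1$. The bracket increases with $s$, so using a lower bound for $\theta_1$ in \eqref{eq:kappa} still gives at least the information of FS$(b)$.

\section{Comparisons}\label{sec:comp}

\subsection{Normalization}

We use the ESR normalization of \cite{TV}. The ESR of a sampler is $(a+C)/D$. Throughout this section $0<p<1$. The \emph{efficiency} of a sampler for a nonconstant $f$ is the CRLB of FS$(p)$ divided by its own:
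\[
\eta(f)=\frac{\Var f}{p\,V(f)},\qquad \eta_j=\eta(\chi_j).
\]
It beats FS for $f$ when $\eta(f)>1$.

\subsection{Positive Semidefinite Comparisons}

Say that a sampler \emph{matches} FS$(b)$ if the equivalent conditions \eqref{eq:equiv} hold. This means that its information matrix dominates that of FS$(b)$ in the positive semidefinite order. Our main result, proved in Appendix~\ref{app:main}, gives the exact cost of doing so.

\begin{thm}\label{thm:main}
For every $\vth$ and every $0<b\le1$, the least cost of an online sampler that matches FS$(b)$ is
\[
\Gamma(b)=b\big(D-1+\min\{1,\kappa(b)\}\big).
\]
It is attained by FS$(b)$ if $\kappa(b)\ge1$, and by FS$-$SYN$(b)$ if $\kappa(b)\le1$. Every sampler that attains it has $Q(h)=b\Var h$ for all $h$.
\end{thm}

\begin{cor}\label{cor:main}
Among online samplers with ESR at most $p$, the maximum of $\inf_f\eta(f)$ is $b^*/p$, where $b^*=\max\{b\le1:\Gamma(b)\le pD\}$. If
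\begin{equation}\label{eq:threshold}
(1-p)(1-\theta_1)(2-\theta_1)\ge1,
\end{equation}
then $b^*=p$, and any such sampler that beats FS for one functional is worse than FS for another. If \eqref{eq:threshold} fails, then $b^*>p$, and FS$-$SYN$(b^*)$ has ESR at most $p$ and efficiency $b^*/p$ for every functional.
\end{cor}

\begin{IEEEproof}
A sampler has $\inf_f\eta(f)\ge b/p$ exactly when it matches FS$(b)$, and $b>1$ is impossible because $Q(h)\le\Var h$. This gives the first claim. Since $\theta_1+pT_2=1-(1-p)T_2$, condition \eqref{eq:threshold} is equivalent to $\kappa(p)\ge1$. In that case $\Gamma(p)=pD$, so a sampler within budget that matches FS$(p)$ attains the least cost and has the same information as FS$(p)$. Otherwise $\Gamma(p)<pD$, and $b^*>p$ by continuity. As $\kappa$ is decreasing, $\kappa(b^*)<1$, and Proposition~\ref{prop:skip} applies.
\end{IEEEproof}

As $p\to0$ the optimal gain tends to $D/\big(D-1+\min\{1,(1-\theta_1)^2/\theta_1\}\big)$. For $\theta_1=0.8$ and $D=2$ this is about $1.9$. Condition \eqref{eq:threshold} fails for every $p$ when $\theta_1>(3-\sqrt5)/2$, and for every $\vth$ when $p\ge1/2$.

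\subsection{Variance Comparisons}

A sampler might beat FS on each $\theta_j$ without doing so in the matrix order. The next result limits this possibility. Let
\[
\omega_j=\frac{(T_j+T_{j+1})(1-\theta_j)}{2(D-1)} .
\]
These weights are positive, and by \eqref{eq:sums} they sum to one.

\begin{thm}\label{thm:var}
Consider an online sampler with ESR at most $p$.
\begin{enumerate}
\item[(i)] It satisfies $\displaystyle\sum_j\omega_j\eta_j\le\frac{D-a/p}{D-1}$.
\item[(ii)] If it is SYN-based and is not FS$(p)$, then $\sum_j\omega_j\eta_j<1$. In particular it is strictly worse than FS at some flow size.
\item[(iii)] In all cases $\min_j\eta_j\le D/(D-1)$. For each $D>1$, no smaller constant is valid for all $p$ and all distributions with mean $D$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
By \eqref{eq:VQ}, $Q(\chi_j)\ge p\eta_j\theta_j(1-\theta_j)$. Theorem~\ref{thm:cons} then gives $p(D-1)\sum_j\omega_j\eta_j\le C\le pD-a$, which is (i).

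For (ii), suppose that $\sum_j\omega_j\eta_j\ge1$. By (i), $a\le p$. By \eqref{eq:unb}, $\eta_j\le a/p$ for all $j$. Hence $a=p$ and every $\eta_j=1$, so equality holds in \eqref{eq:unb} for every $\chi_j$. A non-blank record therefore determines $K$. All blocks of a nonempty pattern must then be singletons, and the sampler is FS$(p)$.

The bound in (iii) follows from (i). For sharpness take $p\le(D-1)/D$ and $b=pD/(D-1+T_2^2/\theta_1)$. Then FS$-$SYN$(b)$ is within budget and has $\eta_j=D/(D-1+T_2^2/\theta_1)$ for all $j$. By letting $W$ grow we can take $\theta_1\to1$ with the mean fixed at $D$.
\end{IEEEproof}

Part (ii) has a counterpart for the search over sampling matrices proposed in \cite{TV}. A general matrix may require knowledge of $K$ in advance, so it need not be online. We charge a record $j$ for $j$ packets.

\begin{prop}\label{prop:matrices}
Let a sampling matrix have $b_{0k}$ independent of $k$ and $\sum_jjd_j\le pD$. If $\eta_j\ge1$ for all $j$, then it is the matrix of FS$(p)$.
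\end{prop}

The proofs of this result and of Theorems~\ref{thm:dep} and~\ref{thm:crit} below are in Appendix~\ref{app:other}.

\subsection{Comparisons for a Single Functional}

We now strengthen \cite[Thm.~19]{TV} in its own setting. Put $\gamma=(D-1)/D$. The members of DS with ESR $p$ are those with $p_f=p/(1-\gamma q)\le1$, and $q=0$ is FS.

\begin{thm}\label{thm:ds}
Let $f$ be nonconstant. For DS with ESR $p$, the bound $V(f)$ is convex in $p_p$. It is strictly decreasing in $p_p$ over the whole feasible range if and only if
\begin{equation}\label{eq:poincare}
\sum_{k=2}^W\theta_k(f_k-f_{k-1})^2\ge\frac{D-1}{D}\Var f .
\end{equation}
If \eqref{eq:poincare} fails, the members of DS sufficiently close to FS beat FS for $f$.
\end{thm}

\begin{IEEEproof}
Set $\mathcal E_0(f)=\Var f$. By Proposition~\ref{prop:ds},
\[
pV(f)=\Var f+\sum_{n\ge1}q^n\big(\mathcal E_n(f)-\gamma\mathcal E_{n-1}(f)\big).
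\]
For $n\ge2$ the coefficient is positive, because $\mathcal E_n(f)\ge\mathcal E_{n-1}(f)>0$. The coefficient of $q$ is nonnegative exactly when \eqref{eq:poincare} holds. All three claims follow.
\end{IEEEproof}

For $f=\chi_j$ with $j\ge2$, the left side of \eqref{eq:poincare} is at least $\theta_j$, so the condition always holds. For $j=1$ it is \eqref{eq:TV}. This recovers \cite[Thm.~19]{TV}. For the tail probability $T_j$ the condition is $\theta_j\ge\gamma T_j(1-T_j)$, and for the mean it is $\gamma\Var K\le1-\theta_1$.

The size-by-size advantage of FS does not depend on the independence of the packet decisions in DS. The next result covers, for example, periodic and bursty selection within a flow.

\begin{thm}\label{thm:dep}
Consider the SYN-based samplers with ESR $p$ that record the position of the last sampled packet, and for which $\Pr(i\in S)$ has the same positive value for all $i\ge2$. The dependence between decisions is arbitrary. All of them have $\eta_j\le1$ for every $j\ge2$. All of them have $\eta_1\le1$ if and only if \eqref{eq:TV} holds.
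\end{thm}

Some restriction on the sampler is needed here. Suppose $pD\le3$, and use the pattern $\{1,j,j+1\}\cap[1,W]$ with probability $r=pD/3$ and the empty pattern otherwise. This is within budget. It reveals whether $K=j$ for each selected flow, so $V_j\le\theta_j(1-\theta_j)/r$ and $\eta_j\ge D/3$. The exact condition for FS to be optimal against all SYN-based samplers is the following equivalence theorem, in the sense of \cite{KW}.

\begin{thm}\label{thm:crit}
Let $f$ be nonconstant. FS minimizes $V(f)$ among SYN-based online samplers with ESR at most $p$ if and only if, for all $1\le m<n\le W+1$,
\begin{equation}\label{eq:crit}
(T_m-T_n)\Var(f_K\mid m\le K<n)\ge\frac{\Var f}{D}\sum_{m<i<n}T_i .
\end{equation}
\end{thm}

\noindent\textbf{Summary:} For one chosen flow size, a targeted sampler can beat FS by a factor of order $D$. For all sizes together, no SYN-based sampler beats FS, and no online sampler gains more than $D/(D-1)$. For all functionals together, the optimum is FS or FS$-$SYN, and \eqref{eq:threshold} decides which.

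\section{Conclusions and Future Work}\label{sec:conc}

We have determined the cheapest online sampler that matches the Fisher information of flow sampling, for every flow size distribution and every rate. FS$(b)$ costs $bD$ packets per flow, and at least $b(D-1)$ of them are needed by any competitor that is as accurate at every size. This justifies FS as a benchmark when flows are long on average. When one-packet flows dominate and $D$ is small, FS$-$SYN does substantially better.

We have not determined the exact maximum of $\min_j\eta_j$ over samplers that are not SYN-based. Over all online samplers it lies between $b^*/p$ and $D/(D-1)$. Our model also excludes samplers that couple their decisions across flows, and sketches that update a counter for unsampled packets. Finally, ESR does not charge for table lookups, and a cost model that did could have a different optimum.

\appendices

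\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

FS and Proposition~\ref{prop:skip} show that the cost $\Gamma(b)$ is attained. For the converse, let a sampler match FS$(b)$, and write $\kappa=\kappa(b)$. Passing to the full record preserves the cost and can only increase $Q$, so it suffices to prove both remaining claims for the full record. The form
\[
\Delta(h)=Q(h)-b\Var h
\]
is positive semidefinite. If it vanishes on a set that spans $\mathbb R^W$, it vanishes identically. We must show that $a+C\ge\Gamma(b)$, with equality only if $\Delta=0$.

If $a\ge b$, Theorem~\ref{thm:cons} and \eqref{eq:sums} give
\[
a+C\ge bD+\sum_j\mu_j\Delta(\chi_j),
\]
and both claims follow since $bD\ge\Gamma(b)$. From now on $a<b$. We apply $\Delta$ to a family of test functions chosen to suit the sampler.

\subsection{The Test Functions}

Let $\mathbf e_1,\dots,\mathbf e_W$ be the standard basis of $\mathbb R^W$. For $2\le m\le W+1$ put
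\[
\by_m=\sum_{k=m}^W\theta_k\sqrt{\mu_k}\,\mathbf e_k,\qquad\text{so that}\qquad \langle\by_m,\by_n\rangle=\tfrac12\min\{T_m,T_n\}^2 .
\]
Let $M$ be the least element of $S\setminus\{1\}$, with $M=W+1$ if there is none. Write $\E'$ for expectation given $1\notin S$, an event of probability $1-a>0$. With $s$ as in \eqref{eq:kappa}, define
\[
x=\E'T_M,\qquad x^*=sT_2,\qquad \lambda=\tfrac12(1-x)(1-x^*),
\]
\[
\bz=\E'\by_M,\qquad \bu=\bz+\sqrt\lambda\,\mathbf e_1 .
\]
Both $x$ and $x^*$ lie in $[0,T_2]$, so $\lambda>0$. Note that $\mathbf e_1$ is orthogonal to $\bz$ and to every $\by_m$.

Define a vector-valued function $\bh$ of the flow size by
\[
\bh_1=(\bu-\by_2)/\theta_1,\qquad \bh_k=\sqrt{\mu_k}\,\mathbf e_k\quad(k\ge2).
\]
Its mean is $\bu$. Let $\Delta(\bh)\ge0$ denote the sum of $\Delta$ over its $W$ coordinate functions. The first of these is a nonzero multiple of $\chi_1$. For $k\ge2$, the $k$th is $\sqrt{\mu_k}\chi_k$ plus a multiple of $\chi_1$. They span $\mathbb R^W$, so $\Delta(\bh)=0$ only if $\Delta=0$. It is therefore enough to prove
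\begin{equation}\label{eq:goal}
a+C\ge\Gamma(b)+\Delta(\bh).
\end{equation}

\subsection{Evaluating the Information}

For $2\le m\le W+1$ put
\[
F_m=\frac{\|\bu-\by_m\|^2}{1-T_m}-\frac{T_m}{2},\qquad\text{and let}\qquad \rho=\frac{\lambda}{1-x}-\frac x2=\frac{1-x-x^*}{2}.
\]
We compute $\E\|\E[\bh_K\mid Y]\|^2$ by summing over records. Given $S$, a block $[m,n)$ with $m\ge2$ contributes
\[
\frac{\|\by_m-\by_n\|^2}{T_m-T_n}=\frac{T_m+T_n}{2}.
\]
Together these blocks contribute $c(S)-T_M/2$. If $1\in S$, the block $[1,M)$ adds $\|\bu-\by_M\|^2/(1-T_M)$, for a total of $c(S)+F_M$.

The blank has probability $(1-a)(1-x)$, and $\E[\bh_K;\text{blank}]=(1-a)(\bu-\bz)$. It contributes $(1-a)\lambda/(1-x)$. Hence
\[
\E\|\E[\bh_K\mid Y]\|^2=C+\E[F_M;1\in S]+(1-a)\rho .
\]
The same calculation for the pattern $\{1,\dots,W\}$ gives $\E\|\bh_K\|^2=D-1+F_2$. Also $\|\bu\|^2=F_{W+1}$. Since
\[
\Delta(\bh)=\E\|\E[\bh_K\mid Y]\|^2-b\,\E\|\bh_K\|^2-(1-b)\|\bu\|^2,
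\]
we obtain the identity
\begin{equation}\label{eq:identity}
C-b(D-1)=\Delta(\bh)+G-\E[F_M-\rho;\,1\in S],
\end{equation}
where $G=bF_2+(1-b)F_{W+1}-\rho$.

\subsection{Three Estimates}

\emph{(a) $G\ge b\kappa$.} Put $\alpha=b/\theta_1$ and $\beta=1-b$. By \eqref{eq:ids}, $\alpha+\beta=1/(1-x^*)$, so $(\alpha+\beta)\lambda=(1-x)/2$ and $(\alpha+\beta)\lambda-\rho=x^*/2$. By orthogonality,
\[
G=\alpha\|\bz-\by_2\|^2+\beta\|\bz\|^2+\frac{x^*-bT_2}{2}.
\]
The last term is $b\kappa/2$ by \eqref{eq:ids}. Minimizing over $\bz$ shows that the first two terms sum to at least
\[
\frac{\alpha\beta}{\alpha+\beta}\|\by_2\|^2=\frac{b(1-b)}{\theta_1+bT_2}\cdot\frac{T_2^2}{2}=\frac{b\kappa}{2}.
\]

\emph{(b) $0\le F_{W+1}-\rho\le1$ and $F_2-\rho\le G/b$.} We have
\[
F_{W+1}-\rho=\|\bz\|^2+\lambda-\rho=\|\bz\|^2+\frac{xx^*}{2},
\]
and $\|\bz\|\le\E'\|\by_M\|=x/\sqrt2$. This gives the first claim. The second follows from $G=b(F_2-\rho)+(1-b)(F_{W+1}-\rho)$.

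\emph{(c) $F_m\le\max\{F_2,F_{W+1}\}$ for every $m$.} We have $2\langle\bu,\by_m\rangle=\E'[\min\{T_M,T_m\}^2]$. Expanding the square gives $(1-T_m)F_m=N(T_m)$, where
\[
N(t)=\|\bu\|^2+\E'\big[\max\{t^2-T_M^2,\,0\}\big]-\frac t2 .
\]
The function $N$ is convex. With $\Lambda=\max\{F_2,F_{W+1}\}$, the convex function $N(t)-\Lambda(1-t)$ is nonpositive at $t=0$ and at $t=T_2$. It is therefore nonpositive at each $T_m\in[0,T_2]$.

\subsection{Completing the Proof}

By (b) and (c), $F_M-\rho\le\max\{1,G/b\}$. We substitute this in \eqref{eq:identity}, and then use (a) and $a<b$:
\begin{align*}
a+C-b(D-1)-\Delta(\bh)&\ge a+G-a\max\{1,G/b\}\\
&=\min\{G,\ a+(1-a/b)G\}\\
&\ge\min\{b\kappa,\ a+(b-a)\kappa\}\\
&\ge b\min\{1,\kappa\}.
\end{align*}
This is \eqref{eq:goal}, and the theorem follows.

\section{Other Comparisons}\label{app:other}

\subsection{Proof of Proposition~\ref{prop:matrices}}

Write $b_{0k}=1-a$. By \eqref{eq:VQ} and \eqref{eq:unb}, $1\le\eta_j\le a/p$, so $a\ge p$. Suppose that $\Bt\delta=0$ for some $\delta\ne0$. The columns of $\Bt$ sum to $a$, so $\sum_k\delta_k=0$. The direction $h_k=\delta_k/\theta_k$ then has $Q(h)=0$, which makes $V_j$ infinite whenever $\delta_j\neq0$. This contradicts $\eta_j\ge1$, so $\Bt$ is invertible.

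Using $d_j\ge b_{jj}\theta_j$, then \eqref{eq:matrix}, and then $\eta_j\ge1$ and $a\ge p$,
\[
\frac{\theta_j^2}{d_j}\le\frac{d_j}{b_{jj}^2}\le V_j+\frac{\theta_j^2}{a}\le\frac{\theta_j}{p}.
\]
Thus $d_j\ge p\theta_j$ for all $j\ge1$, and the budget forces equality. Equality then holds throughout the display, so $d_j=b_{jj}\theta_j=p\theta_j$. As every $\theta_k$ is positive, $\Bt$ is $p$ times the identity.

\subsection{Proof of Theorem~\ref{thm:dep}}

Write the common value of $\Pr(i\in S)$, $i\ge2$, as $a(1-q)$, where $0\le q<1$. The ESR constraint gives $a=p/(1-\gamma q)$, so $a(1-q)\le p\le a$. The sampling matrix has $b_{11}=a$, $b_{12}=aq$, and $b_{jj}=a(1-q)$ for $j\ge2$. In particular $\Bt$ is invertible. For $j\ge2$, \eqref{eq:matrix} gives
\[
V_j\ge\frac{\theta_j}{a(1-q)}-\frac{\theta_j^2}{a}\ge\frac{\theta_j(1-\theta_j)}{p}.
\]

The first row of $\Bt^{-1}$ begins with $1/a$ and $-q/(a(1-q))$. Also $d_1\ge a(\theta_1+q\theta_2)$ and $d_2\ge a(1-q)\theta_2$. Keeping two terms of the sum in \eqref{eq:matrix},
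\begin{align*}
pV_1&\ge(1-\gamma q)\left(\theta_1(1-\theta_1)+\frac{q\theta_2}{1-q}\right)\\
&\ge\theta_1(1-\theta_1)+q\big(\theta_2-\gamma\theta_1(1-\theta_1)\big).
\end{align*}
So \eqref{eq:TV} implies $\eta_1\le1$. If \eqref{eq:TV} fails, Theorem~\ref{thm:ds} supplies a member of DS with $\eta_1>1$.

\subsection{Proof of Theorem~\ref{thm:crit}}

For a fixed pattern $A$ containing $1$, let $Q_A$ be the information of its full record. Then $\Var f-Q_A(f)$ is the sum of the left side of \eqref{eq:crit} over the blocks $[m,n)$ of $A$. Likewise $D-1-c(A)$ is the sum of $\sum_{m<i<n}T_i$ over those blocks. Any interval is a block of a pattern whose other blocks are singletons, and singletons contribute zero to both sums. Hence \eqref{eq:crit} holds for all intervals if and only if
\[
\Delta_A(f):=Q_A(f)-\frac{1+c(A)}{D}\Var f\le0\qquad\text{for all }A\ni1 .
\]

A SYN-based sampler with its full record has $Q=\sum_{A\ni1}\Pr(S=A)\,Q_A$. If the condition holds, then $Q(f)\le p\Var f$, and \eqref{eq:VQ} gives $V(f)\ge\Var f/p$.

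Suppose instead that $\Delta_A(f)>0$ for some $A$. Use $A$ with probability $\epsilon$, the pattern $\{1,\dots,W\}$ with probability $p-\epsilon(1+c(A))/D$, and the empty pattern otherwise. For small $\epsilon>0$ this is a sampler with ESR $p$, and its information is $p\Var+\epsilon\Delta_A$. Expanding the inverse of this form on the functions of mean zero gives
\[
V(f)=\frac{\Var f}{p}-\frac{\epsilon\,\Delta_A(f)}{p^2}+O(\epsilon^2),
\]
so FS is not optimal.

\end{document}
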